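# The Aubert–Baum–Plymen–Solleveld theorem for split classical groups via signed partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Moussaoui's theorem that each Bernstein component of a split classical $p$-adic group is an extended quotient, compatibly with cuspidal supports, temperedness and $L$-packets. We start from the results of Arthur and Mœglin that also underlie the known proofs. An induction and an elementary bijection on partitions replace the Hecke algebras and perverse sheaves.

## 1. The theorem

Let $F/\mathbb Q_p$ be a finite extension, with Weil group $W_F$ and residue field of order $q$. Let $G=G_n$ be the split group $\mathrm{SO}_{2n+1}(F)$, $\mathrm{Sp}_{2n}(F)$ or $\mathrm{SO}_{2n}(F)$ (types B, C, D). The theorem omits the torus $\mathrm{SO}_2$, for which there is nothing to prove.

Fix an inertial class $\mathfrak s=[L,\sigma]$. Let $T$ be the variety of unramified twists of $\sigma$, let $K\subset T$ be its unitary part, and let $W$ be the stabilizer of $T$ in $N_G(L)/L$. Cuspidal support is a map $\mathrm{Sc}:\mathrm{Irr}(G)_{\mathfrak s}\to T/W$. The spectral extended quotient and its projection are
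$$E_{\mathfrak s}=\{(t,\tau):t\in T,\ \tau\in\mathrm{Irr}(W_t)\}/W,\qquad p:E_{\mathfrak s}\to T/W.$$

Identify $Z(\widehat L)^\circ$ with the unramified characters of $L$, so that the scalar $q^s\in\mathrm{GL}_k(\mathbb C)$ corresponds to $|\det|^s$. Let $\varphi_t:W_F\times\mathrm{SL}_2(\mathbb C)\to\widehat L$ be the Langlands parameter of $t\in T$. Put $H_t=Z_{\widehat G}(\varphi_t(W_F))$. For any parameter $\phi$, write
$$\phi^\flat(w,z)=\phi(w,\mathrm{diag}(z,z^{-1})).$$

**Theorem.** There is a bijection $\mu:\mathrm{Irr}(G)_{\mathfrak s}\to E_{\mathfrak s}$ with the following properties.

**(a)** For each $\pi$ there are a representative $(t,\tau)$ of $\mu(\pi)$, a representative $\phi$ of the parameter of $\pi$, and a cocharacter $c:\mathbb C^\times\to Z(\widehat L)^\circ$ such that
$$\phi^\flat(w,z)=c(z)\,\varphi_t^\flat(w,z).\tag{1}$$
The parameter of $\pi$ and the $W$-orbit of $(t,c)$ determine each other.

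**(b)** Put $\theta_z(\mu(\pi))=W\cdot c(z)t$. Then $\theta_1=p$ and $\theta_{\sqrt q}\circ\mu=\mathrm{Sc}$.

**(c)** The representation $\pi$ is tempered if and only if $t\in K$. It is square-integrable if and only if $u=\phi\left(1,\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\right)$ is distinguished in $H_t$, meaning that $Z_{H_t}(u)$ contains no nontrivial torus.

**(d)** Two representations $\pi,\pi'\in\mathrm{Irr}(G)_{\mathfrak s}$ have the same parameter if and only if $\theta_z(\mu(\pi))=\theta_z(\mu(\pi'))$ for all $z\in\mathbb C^\times$.

**(e)** The map $\mathrm{Sc}$ is injective if and only if $W$ acts freely on $T$.

**(f)** The class of $u$ in $H_t$ is the one attached to $\tau$ by the generalized Springer correspondence. These classes divide $E_{\mathfrak s}$ into finitely many pieces. On each piece $c$ can be taken constant, and $u$ is always or never distinguished. Points with the same parameter lie in the same piece.

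In type D, Arthur defines parameters only up to $\mathrm O_{2n}(\mathbb C)$-conjugacy. There the theorem refers to a refinement to $\widehat G$-classes, constructed in §5. Earlier proofs also require such a choice.

### Previous work

The statement was conjectured by Aubert, Baum, Plymen and Solleveld [ABPS]. Solleveld obtained a bijection for classical groups [S1], using Heiermann's Hecke algebras [H], and later a twisted version for all reductive groups [S2]. These results do not treat $L$-packets.

The theorem above is due to Moussaoui [M1, §3.3]. His proof rests on [M2] and has two main steps.

1. Extend the generalized Springer correspondence to disconnected groups, and use it to construct a cuspidal support map for parameters.
2. Match parameters with representations, using Heiermann's Hecke algebras and Lusztig's geometric classification of modules over graded Hecke algebras.

Aubert, Moussaoui and Solleveld generalized both steps [AMS1, AMS2]. In [AMS2] they also proved that the resulting parametrization agrees with the endoscopic one. Mishra's recent treatment of tame blocks [Mi] likewise uses Hecke algebras and Springer theory. I know of no earlier proof of the theorem that avoids them.

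### What is new

The proof below needs neither step. It applies directly to Arthur's packets, so it also avoids the comparison in [AMS2]. Statement (d) is slightly stronger than the version in [M1], which additionally assumes equality of the unipotent labels.

The deep inputs are (A) and (B) of §3. Earlier proofs already depend on both, because they start from the Arthur–Mœglin parametrization of supercuspidals. That parametrization is deduced from Arthur's classification and the Jacquet module formula in (B); see [X]. Neither input concerns Bernstein components or their Weyl groups. We use Springer theory only in §6, to recognize the bijection already constructed as the one named in (f).

Several ideas are borrowed. Reading an extended quotient directly from parameters follows Brodzki and Plymen's work on $\mathrm{GL}_n$ [BP]. Shortening Jordan blocks comes from Mœglin and Tadić [MT]. The rows in Lemma 2 are Lusztig's symbols [L]. The alternating sum for the defect appears in [M2, §5], where it is used to compare Moussaoui's construction with [MT]. We prove the combinatorial facts that we need.

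## 2. Signed partitions

Fix $e\in\{0,1\}$. Call an integer *good* if it is congruent to $e+1$ modulo $2$, and *bad* otherwise.

A *signed partition* is a sequence $\lambda_1\ge\lambda_2\ge\cdots$ of integers, eventually zero, such that:

- each positive bad value occurs an even number of times;
- each good value $a$ that occurs carries a sign $\varepsilon(a)$, with $\varepsilon(0)=+1$ if $e=1$.

Its *parts* are its positive terms, and its size $|\lambda|$ is their sum. Its *defect* is
$$d=\sum_{i\le\ell,\ \lambda_i\text{ good}}(-1)^{i-1}\varepsilon(\lambda_i)\qquad(\ell\text{ large and even}).$$
If $e=1$, then $d$ is even.

We use two moves.

- *Deletion:* remove two equal parts.
- *Lowering:* if the parts are distinct, replace a part $a\ge2$ by $a-2$, keeping its sign. This is allowed unless $a-2$ already occurs with the opposite sign.

A *core* is a signed partition that admits no move.

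**Lemma 1.** The moves preserve the defect, and also the product of the signs of the good parts counted with multiplicity. Each integer $d$ (even if $e=1$) is the defect of exactly one core. This core has size $d(d+e)$.

*Proof.* Two adjacent equal parts contribute $0$ to the defect and $1$ to the product. Deleting them shifts the later indices by two. Lowering changes no index and no sign.

For $e=1$, the cores are $(2k,\dots,4,2)$ with $\varepsilon(2j)=(-1)^j$. The defect is whichever of $k$ and $-k-1$ is even. For $e=0$, the cores are $(2k-1,\dots,3,1)$ with alternating signs, and the two choices of signs give the defects $\pm k$. ∎

Thus every signed partition reduces to a unique core, the one with the same defect.

**Lemma 2.** Fix $d$, even if $e=1$. The signed partitions of defect $d$ and size $d(d+e)+2b$ are in explicit bijection with the pairs of partitions $(\alpha,\beta)$ such that $|\alpha|+|\beta|=b$. If $e=d=0$, reversing all signs exchanges $\alpha$ and $\beta$.

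*Proof.* Cut $\lambda$, including its zeros, into *blocks*: single good terms and pairs of equal bad terms. The *position* of a block is the average of $\lambda_i+1-2i$ over its indices. It lies in $e+2\mathbb Z$.

Form two rows $Y_+$ and $Y_-$. Put the position of a single term $\lambda_i$ in the row with sign $(-1)^{i-1}\varepsilon(\lambda_i)$. Put the position of a pair in both rows. The sequence of positions, with their rows, determines the blocks and their signs.

Consider consecutive blocks with values $a,a'$ and lengths $l,l'$. Their positions differ by the even number
$$g=a-a'+l+l'.$$
If either block is a pair, then $a\ge a'$ is equivalent to $g\ge4$. If both are single, the condition "$a\ge a'$, with equal signs if $a=a'$" is equivalent to "$g\ge4$, or $g=2$ and the rows differ".

So these conditions hold throughout exactly when the positions strictly decrease and each row has gaps at least $4$. In particular, any two decreasing infinite rows in $e+2\mathbb Z$ with such gaps can be merged and decoded into a unique weakly decreasing signed sequence. It remains to express that this sequence ends in zeros.

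Cut after a large number $\ell$ of terms, at the end of a block, with $\ell$ even if $e=1$. Suppose these terms give $r_\pm$ entries of $Y_\pm$. For a signed partition of defect $d$,
$$r_++r_-=\ell,\qquad r_+-r_-=d.$$
The later terms are all zero (with sign $+$ if $e=1$) exactly when the later entries of $Y_\pm$ are
$$-2\ell-2\pm e-4k,\qquad k\ge0.\tag{2}$$
Since $2r_\pm=\ell\pm d$, the $j$th entry of $Y_\pm$ can then be written as
$$2\alpha_j^\pm\pm(2d+e)+2-4j,\tag{3}$$
with integers $\alpha_j^\pm$ that vanish for large $j$. The gap condition says exactly that $\alpha^+$ and $\alpha^-$ are partitions.

Conversely, given partitions $\alpha^\pm$, define rows by (3). Take a large $\ell\equiv d\pmod2$ and put $r_\pm=(\ell\pm d)/2$. The first $r_\pm$ entries of $Y_\pm$ exceed $-2\ell$. The others are given by (2) and are less than $-2\ell$. Hence the rows decode to a signed partition of defect $d$.

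Summing the first $r_\pm$ entries of both rows gives
$$|\lambda|-\ell^2=2|\alpha^+|+2|\alpha^-|+(2d+e)d-2r_+^2-2r_-^2.$$
Since $2r_+^2+2r_-^2=\ell^2+d^2$, we obtain
$$|\lambda|=d(d+e)+2|\alpha^+|+2|\alpha^-|.$$
Put $(\alpha,\beta)=(\alpha^+,\alpha^-)$ if $d\ge0$, and $(\alpha,\beta)=(\alpha^-,\alpha^+)$ otherwise. When $e=0$, reversing the signs exchanges the rows, which proves the last assertion. ∎

## 3. The two inputs

Use the local Langlands correspondence for $\mathrm{GL}_k$ to identify irreducible representations $\rho$ of $W_F$ with supercuspidal representations. Let $S_a$ be the irreducible $a$-dimensional representation of $\mathrm{SL}_2(\mathbb C)$. Then $\rho\boxtimes S_a$ corresponds to $\mathrm{St}(\rho,a)$. Its cuspidal support consists of the $\rho|\cdot|^{h/2}$ with $h=a-1,a-3,\dots,1-a$.

In the standard representation of $\widehat G$, a parameter has the form
$$\phi=\bigoplus_\rho\bigoplus_{a\in\lambda_\rho}\rho\boxtimes S_a,$$
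with partitions $\lambda_\rho=\lambda_{\rho^\vee}$. For self-dual $\rho$, choose $e$ so that $a$ is good exactly when $\rho\boxtimes S_a$ has the same type, orthogonal or symplectic, as $\widehat G$. The remaining conditions on $\phi$ are that bad parts have even multiplicity, that the dimension is correct, and that $\det\phi=1$.

The parameter is *discrete*, that is, has finite centralizer, exactly when its summands are distinct and all of the type of $\widehat G$.

An *enhancement* $\varepsilon$ makes $\lambda_\rho$ a signed partition for each self-dual $\rho$. It is subject to one condition: the product of all the signs, with multiplicity, is $1$. This is the usual description of the characters of the component group modulo the centre.

**(A) Arthur's classification, with the Langlands classification** ([A, Theorems 1.5.1 and 2.2.4, Proposition 2.4.3]; see also [X, §2] and [AG, §3]). There is a bijection $(\phi,\varepsilon)\mapsto\pi(\phi,\varepsilon)$ from enhanced parameters to $\mathrm{Irr}(G_n)$. Tempered representations correspond to bounded $\phi(W_F)$, and square-integrable ones to discrete $\phi$. If
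$$\phi=\phi'\oplus\bigoplus_{j=1}^k(\rho_j\oplus\rho_j^\vee)\boxtimes S_{a_j}$$
with $\phi'$ discrete, then $\pi(\phi,\varepsilon)$ is a subquotient of
$$\mathrm{St}(\rho_1,a_1)\times\cdots\times\mathrm{St}(\rho_k,a_k)\rtimes\pi(\phi',\varepsilon|_{\phi'}).$$

**(B) Mœglin's lowering rule** ([Mœ]; see [X, Lemma 7.3 and Theorem 3.3]). Suppose $\phi$ is discrete and $(\phi',\varepsilon')$ is obtained by lowering a part $a$ of $\lambda_\rho$. Then
$$\rho|\cdot|^{(a-1)/2}\otimes\pi(\phi',\varepsilon')$$
is a subquotient of a Jacquet module of $\pi(\phi,\varepsilon)$. The supercuspidal representations are those for which $\phi$ is discrete and no lowering is possible.

**The form of (A) and (B) in type D.** Let $\iota$ be conjugation by an element of $\mathrm O_{2n}\setminus\mathrm{SO}_{2n}$. Call $\rho$ *odd* if it is self-dual of odd dimension. Such a $\rho$ is orthogonal, so it has $e=0$. Let $\varepsilon^*$ be obtained from $\varepsilon$ by reversing the signs for all odd $\rho$.

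Both statements hold with $\pi(\phi,\varepsilon)$ an $\iota$-orbit of representations, and with $(\phi,\varepsilon)$ identified with $(\phi,\varepsilon^*)$. For $n>0$, the orbit has two elements exactly when $\varepsilon^*=\varepsilon$, that is, when no odd $\rho$ has an odd part. We regard characters of $\mathrm{SO}_2$ as induced from $\mathrm{GL}_1\times G_0$, where $G_0$ is trivial.

## 4. Proof of (a)–(e) in types B and C

Define the *core* of an enhanced parameter by discarding the non-self-dual $\rho$ and replacing every other $\lambda_\rho$ by its core. Write $\rho[h]$ for the representation $(w,z)\mapsto z^h\rho(w)$.

**Lemma 3.** The core $(\varphi_0,\varepsilon_0)$ of $(\phi,\varepsilon)$ parametrizes a supercuspidal representation $\sigma_0$ of some $G_m$. There are irreducible $\rho_1,\dots,\rho_r$ and integers $h_1,\dots,h_r$ such that
$$\phi^\flat\cong\varphi_0^\flat\oplus\bigoplus_{i=1}^r\bigl(\rho_i[h_i]\oplus\rho_i^\vee[-h_i]\bigr),\tag{4}$$
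and $\pi(\phi,\varepsilon)$ has cuspidal support
$$\rho_1|\cdot|^{h_1/2}\otimes\cdots\otimes\rho_r|\cdot|^{h_r/2}\otimes\sigma_0.$$
In type D the same holds up to $\iota$.

*Proof.* Induct on $n$.

If $\phi$ is not discrete, decompose it as in (A). Passing to $(\phi',\varepsilon|_{\phi'})$ preserves the core. To the list of pairs $(\rho_i,h_i)$ given by induction, append $(\rho_j,h)$ for every $j$ and every weight $h$ of $S_{a_j}$. Both assertions follow from (A).

If $\phi$ is discrete and a part $a$ of $\lambda_\rho$ can be lowered, lower it. This preserves the core and removes $\rho[a-1]\oplus\rho[1-a]$ from $\phi^\flat$. Append $(\rho,a-1)$ to the list given by induction, and apply (B).

Otherwise $(\phi,\varepsilon)$ is its own core, and $\pi(\phi,\varepsilon)$ is supercuspidal by (B). ∎

### The bijection

Assume now that $G$ has type B or C. We treat all components at once. The union $E=\bigsqcup_{\mathfrak s}E_{\mathfrak s}$ is the set of $G$-classes of triples $(L,t,\tau)$. Here
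$$t=\rho_1\otimes\cdots\otimes\rho_r\otimes\sigma_0$$
is a supercuspidal representation of $L$, and $\tau$ is an irreducible representation of its stabilizer $W_t$ in $N_G(L)/L$.

Conjugation acts by signed permutations: it permutes the $\rho_i$ and replaces some of them by their duals. In each conjugacy class choose one $t$ such that no two non-isomorphic $\rho_i$ are dual. Let $n_\rho$ count the $i$ with $\rho_i\in\{\rho,\rho^\vee\}$. Then $W_t$ is
$$\Gamma_t=\prod_{\rho\cong\rho^\vee}B_{n_\rho}\times\prod_{\{\rho,\rho^\vee\},\ \rho\not\cong\rho^\vee}\mathfrak S_{n_\rho},\qquad B_k=\{\pm1\}^k\rtimes\mathfrak S_k.$$

Recall that partitions of $k$ index $\mathrm{Irr}(\mathfrak S_k)$, and pairs $(\alpha,\beta)$ of total size $k$ index $\mathrm{Irr}(B_k)$. Tensoring with the character "product of the signs" exchanges $\alpha$ and $\beta$.

Let $(\varphi_0,\varepsilon_0)$ parametrize $\sigma_0$. By (B) it is a core; call its signed partitions $\kappa_\rho$. We have
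$$\varphi_t=\varphi_0\oplus\bigoplus_i(\rho_i\oplus\rho_i^\vee).$$
Let $\Phi_t$ be the set of enhanced parameters with core $(\varphi_0,\varepsilon_0)$ and with $\phi|_{W_F}\cong\varphi_t|_{W_F}$. Setting $z=1$ in (4) shows that every enhanced parameter lies in some $\Phi_t$. This $t$ is unique, because the core and $\phi|_{W_F}$ determine $\sigma_0$ and $\bigoplus_i(\rho_i\oplus\rho_i^\vee)$.

An element of $\Phi_t$ consists of:

- for each self-dual $\rho$, a signed partition with core $\kappa_\rho$ and size $|\kappa_\rho|+2n_\rho$;
- for each other pair $\{\rho,\rho^\vee\}$, a partition of $n_\rho$.

These choices are independent. Indeed, the dimension and determinant depend only on $\phi|_{W_F}$, and the product of the signs depends only on the core. Lemmas 1 and 2 therefore give a bijection
$$\Phi_t\ \longleftrightarrow\ \mathrm{Irr}(\Gamma_t).\tag{5}$$

Together with (A), these bijections define a bijection $\mu:\mathrm{Irr}(G)\to E$. By Lemma 3, a representation parametrized by $\Phi_t$ has an unramified twist of $t$ as its cuspidal support. Hence $\mu$ maps $\mathrm{Irr}(G)_{\mathfrak s}$ onto $E_{\mathfrak s}$.

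### Its properties

**(a) and (b).** After a signed permutation, the $\rho_i$ in (4) are those of $t$. Put $c(z)=(z^{h_1},\dots,z^{h_r})$. Then (4) says that the two sides of (1) are isomorphic representations.

They are therefore conjugate by an isometry. Indeed, if $g$ intertwines them and $g^*$ is its adjoint, one can use $g(g^*g)^{-1/2}$, with the square root a polynomial in $g^*g$. In odd dimension, multiply by $-1$ if necessary to obtain determinant $1$. This proves (1).

For fixed $\sigma_0$, equation (4) determines the pairs $(\rho_i,h_i)$ up to signed permutation. Conversely $\phi^\flat$ determines $\phi$, since a representation of $\mathrm{SL}_2$ is determined by its weights. This proves (a). Statement (b) is the cuspidal support formula of Lemma 3.

**(c).** The representation $\sigma_0$ is unitary, and $\phi|_{W_F}=\varphi_t|_{W_F}$. So $\phi(W_F)$ is bounded exactly when all the $\rho_i$ are unitary, that is, when $t\in K$.

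The centralizer of $\phi$ is a Levi factor of $Z_{H_t}(u)$. So it is finite exactly when $u$ is distinguished. Both claims now follow from (A).

**(d).** Equal parameters give equal maps $z\mapsto\theta_z$, by (a). Conversely, suppose $W\cdot c(z)t=W\cdot c'(z)t'$ for all $z$. Since $W$ is finite, some $w\in W$ satisfies
$$w(c(z)t)=c'(z)t'$$
for infinitely many $z$. Both sides are algebraic in $z$, so equality holds for all $z$. Taking $z=1$ gives $wt=t'$. The cocharacter $wc/c'$ then takes values in the finite group of unramified characters fixing $t'$, so it is trivial. Now apply (a).

**(e).** Let $E^0\subset E_{\mathfrak s}$ be the set of points with $c=1$. There is such a point above every $t$: take $\phi=\varphi_t$ and any $\varepsilon$ extending $\varepsilon_0$. Thus $\theta_1$ and $\theta_{\sqrt q}$ agree on $E^0$ and map it onto $T/W$.

If either map is injective, then $E^0=E_{\mathfrak s}$, and the two maps coincide. Hence $\mathrm{Sc}$ is injective exactly when $p$ is. This happens exactly when every $W_t$ is trivial. ∎

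## 5. Proof of (a)–(e) in type D

Put $G^+=\mathrm O_{2n}(F)$. We first match $\iota$-orbits and then match their elements. Recall that a $G^+$-class is a single $G$-class if its stabilizer contains an element of determinant $-1$. Otherwise it splits into two.

Write $L=\prod_i\mathrm{GL}_{k_i}\times G_m$ with $m\ne1$. The group $N_{G^+}(L)/L$ is generated by:

- permutations of blocks of equal size, which have determinant $1$;
- the sign changes $\rho_i\mapsto\rho_i^\vee$, which have determinant $(-1)^{k_i}$;
- if $m>0$, a reflection in $\mathrm O_{2m}$, which commutes with the other generators and acts on $\sigma_0$ by $\iota$.

The same description holds on the dual side.

For each $\iota$-orbit of supercuspidals $\sigma_0$, fix one of its enhancements $\varepsilon_0,\varepsilon_0^*$, and call it $\varepsilon_0$. Choose one $t$ in each $G^+$-class as in §4. The definitions of $\Gamma_t$ and $\Phi_t$, and the bijection (5), are unchanged. Taking cores commutes with $*$, so every $\iota$-orbit in $\mathrm{Irr}(G)$ is represented in exactly one $\Phi_t$. Let $\delta$ be the determinant character of $\Gamma_t$.

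### Matching orbits

*Case 1: $\varepsilon_0^*\ne\varepsilon_0$.* Then $m>0$ and the reflection fixes $t$. Hence $W_t\cong\Gamma_t$, and $\iota$ fixes every point of $E$ above $t$. For $(\phi,\varepsilon)\in\Phi_t$, the pair $(\phi,\varepsilon^*)$ has a different core. So on both sides the orbits are singletons, and (5) matches them.

*Case 2: $\varepsilon_0^*=\varepsilon_0$.* Then the stabilizer of $t$ in $N_{G^+}(L)/L$ is $\Gamma_t$, and $W_t=\ker\delta$. Every odd $\rho$ has defect $0$. By the last assertion of Lemma 2, the bijection (5) turns $*$ into tensoring with $\delta$.

The orbits of representations are therefore indexed by the sets $\{\tilde\tau,\tilde\tau\otimes\delta\}$ with $\tilde\tau\in\mathrm{Irr}(\Gamma_t)$. An orbit has two elements exactly when $\tilde\tau\otimes\delta\cong\tilde\tau$.

The orbits in $E$ have the same description, obtained by taking the constituents $\tau$ of $\tilde\tau|_{W_t}$. If $\delta\ne1$, this is Clifford theory for a subgroup of index two. If $\delta=1$, then $t$ and $\iota t$ are not $G$-conjugate, so every orbit has two elements.

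In both cases, matched orbits have the same size.

### Matching elements

Apply the same stabilizer computation to the pairs $(\rho_i,h_i)$ of (4). It shows that the $G^+$-class of $(L,t,c)$ is a single $G$-class exactly when we are in Case 1 or some odd $\rho_i$ has $h_i=0$.

By (4), this means that $\phi^\flat$ contains $\rho[0]$ for an odd $\rho$. Equivalently, an odd $\rho$ has an odd part, that is, $\varepsilon^*\ne\varepsilon$. By Schur's lemma, this is also the condition for the centralizer of $\phi$, or of $\phi^\flat$, in $\mathrm O_{2n}(\mathbb C)$ to contain an element of determinant $-1$.

Thus the following four $\iota$-orbits attached to $(\phi,\varepsilon)$ have the same size:

1. the representations;
2. the points of $E$;
3. the $G$-classes of triples $(L,t,c)$;
4. the $\widehat G$-classes of parameters.

For supercuspidal representations of the groups $G_m$, fix a bijection between the first and fourth orbits. This defines every $\varphi_t$, compatibly with conjugation and with $\iota$. Formula (1) then gives an equivariant map from the third orbit to the fourth. It is well defined because the classes of $\phi$ and $\phi^\flat$ split together, and it is bijective because the sizes agree.

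Now pick $\pi$ in the first orbit. By Lemma 3, we can pick $(L,t,c)$ in the third with $\mathrm{Sc}(\pi)=W\cdot c(\sqrt q)t$. Give $\pi$ the parameter defined by (1). Let $\mu(\pi)$ be a point of the second orbit lying above $t$. Extend these choices to $\iota\pi$ by equivariance.

This defines a bijection $\mu$ that preserves $\mathfrak s$ and satisfies (a) and (b). The proofs of (c), (d) and (e) in §4 now apply unchanged. ∎

Once $(L,t,c)$ is chosen, there is a further choice for $\mu(\pi)$ only in Case 2, when $\delta\ne1$ and $\tilde\tau\otimes\delta\cong\tilde\tau$. We fix it below.

## 6. The unipotent labels: proof of (f)

The group $H_t^\circ$ has one factor for each self-dual $\rho$. This factor is $\mathrm{Sp}_{|\lambda_\rho|}$ if $e=1$, and $\mathrm{SO}_{|\lambda_\rho|}$ if $e=0$. Each other pair $\{\rho,\rho^\vee\}$ contributes $\mathrm{GL}_{n_\rho}$. In these factors, $u$ has Jordan types $\lambda_\rho$.

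### The pieces

To compare Jordan types at different $t$, record $\lambda_\rho$ for each self-dual $\rho$. For each class of unramified twists, also record the union of the $\lambda_\rho$ over its non-self-dual members. This record is the *label* of the point.

Only finitely many twist classes occur for $\mathfrak s$, and each has finitely many self-dual members. So there are finitely many labels.

The label determines whether $\phi$ is discrete. By (4), it also determines the pairs (twist class of $\rho_i$, $h_i$) up to signed permutation. In types B and C, it therefore determines $c$ up to $W$. In type D it leaves at most two $W$-orbits, and we split the piece accordingly, as for very even unipotent classes. By (a), the piece containing a point depends only on its parameter.

### Comparison with the Springer correspondence

Let $W_t^\circ\subset W_t$ be the relative Weyl group of $\widehat L\cap H_t^\circ$ in $H_t^\circ$. It is obtained from $\Gamma_t$ by replacing $B_{n_\rho}$ with its subgroup of type D whenever $e=d=0$.

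The Springer class of $\tau$ is the $H_t$-class containing the class that Lusztig attaches to a constituent of $\tau|_{W_t^\circ}$. We use Lusztig's normalization. For the sign-twisted normalization of [M2], replace $\tau$ by $\tau\otimes\mathrm{sgn}$.

For a general linear factor, the representation indexed by $\lambda$ corresponds to Jordan type $\lambda$. For symplectic and orthogonal factors, Lusztig's rule is as follows ([L, §§11–13], in the form given in [W, §5.1] and [La, §2]).

1. Split the integers $\lambda_i-i$ into the bad ones $p_1>p_2>\cdots$ and the good ones $p_1'>p_2'>\cdots$.
2. Up to doubling and a common shift, the symbol for trivial signs has rows $(p_j+2-2j)_j$ and $(p_j'+1-2j)_j$.
3. For each $a$ with $\varepsilon(a)=-1$, move the entries in the interval belonging to $a$ to the opposite row.
4. Subtract the staircases as in (3), listing the row with the higher staircase first. This gives the bipartition, which is unordered if $e=d=0$.

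Since bad terms come in adjacent pairs, a good term $\lambda_i$ gives the entry $\lambda_i+1-2i$ in step 2, in the row of sign $(-1)^{i-1}$. A bad pair at indices $i,i+1$ gives $\lambda_i-2i$ in both rows. The interval belonging to $a$ consists of the entries given by the terms equal to $a$. So Lusztig's rows are exactly those of Lemma 2, and the Springer class of $\tau$ has Jordan types $(\lambda_\rho)$.

These Jordan types determine the class under the centralizer of $\varphi_t(W_F)$ in the full isometry group. By the determinant criterion of §5, that class is a single $H_t$-class except in the case left open at the end of §5.

In that case it splits into two classes. A sign change at an odd $\rho_i$ exchanges them, and also exchanges the two candidates for $\tau$. The Springer correspondence is equivariant under automorphisms, so exactly one candidate corresponds to the class of $u$. We choose that one. This proves (f) and completes the proof of the theorem. ∎

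## References

Like the earlier proofs, this one relies on [A]. For the auxiliary results assumed in that book, see [AGIKMS] and [HD].

- **[A]** J. Arthur, *The endoscopic classification of representations: orthogonal and symplectic groups*, AMS Colloq. Publ. 61, 2013.
- **[ABPS]** A.-M. Aubert, P. Baum, R. Plymen, M. Solleveld, *Geometric structure in smooth dual and local Langlands conjecture*, Jpn. J. Math. 9 (2014).
- **[AG]** H. Atobe, W. T. Gan, *On the local Langlands correspondence and Arthur conjecture for even orthogonal groups*, Represent. Theory 21 (2017).
- **[AGIKMS]** H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. Mínguez, S. W. Shin, *Local intertwining relations and co-tempered A-packets of classical groups*, arXiv:2410.13504.
- **[AMS1]** A.-M. Aubert, A. Moussaoui, M. Solleveld, *Generalizations of the Springer correspondence and cuspidal Langlands parameters*, arXiv:1511.05335.
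- **[AMS2]** A.-M. Aubert, A. Moussaoui, M. Solleveld, *Affine Hecke algebras for classical p-adic groups*, arXiv:2211.08196.
- **[BP]** J. Brodzki, R. Plymen, *Complex structure on the smooth dual of GL(n)*, Doc. Math. 7 (2002).
- **[H]** V. Heiermann, *Opérateurs d'entrelacement et algèbres de Hecke avec paramètres d'un groupe réductif p-adique : le cas des groupes classiques*, Selecta Math. 17 (2011).
- **[HD]** Halleck-Dubé, *The weighted fundamental lemma for non-split groups*, arXiv:2611.26750.
- **[L]** G. Lusztig, *Intersection cohomology complexes on a reductive group*, Invent. Math. 75 (1984).
- **[La]** R. La, *Maximality properties of generalised Springer representations of SO(N,ℂ)*, arXiv:2208.10633.
- **[M1]** A. Moussaoui, *Proof of the Aubert–Baum–Plymen–Solleveld conjecture for split classical groups*, arXiv:1604.04238.
- **[M2]** A. Moussaoui, *Centre de Bernstein dual pour les groupes classiques*, arXiv:1511.02521.
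- **[Mi]** M. Mishra, *Comparing p-adic representations and Langlands parameters by reduction to depth zero*, arXiv:2611.40645.
- **[Mœ]** C. Mœglin, *Multiplicité 1 dans les paquets d'Arthur aux places p-adiques*, Clay Math. Proc. 13 (2011).
- **[MT]** C. Mœglin, M. Tadić, *Construction of discrete series for classical p-adic groups*, J. Amer. Math. Soc. 15 (2002).
- **[S1]** M. Solleveld, *On the classification of irreducible representations of affine Hecke algebras with unequal parameters*, Represent. Theory 16 (2012).
- **[S2]** M. Solleveld, *Endomorphism algebras and Hecke algebras for reductive p-adic groups*, arXiv:2005.07899.
- **[W]** J.-L. Waldspurger, *Propriétés de maximalité concernant une représentation définie par Lusztig*, arXiv:1708.09178.
- **[X]** B. Xu, *On the cuspidal support of discrete series for p-adic quasisplit Sp(N) and SO(N)*, Manuscripta Math. 154 (2017); arXiv:1504.08364.
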